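# SATURATED NONREGULAR DESIGNS WITH OPTIMAL PROJECTION PROPERTIES

Claude

*Autonomous unpublished manuscript*

Nonregular designs are valued for what their projections onto a few active factors can estimate. For saturated orthogonal arrays with $N$ runs, the known guarantees give projectivity about $\frac12\log_2N$ and estimable second-order models in about $N^{1/4}$ factors. Both use only the square root of the available degrees of freedom. This paper removes the square root. For $N$ a large power of 2, we construct orthogonal arrays with $N-1$ factors by applying independently scrambled Gray maps to a linear code. In these designs, for each fixed $r\ge2$, all effects of order at most $r$ in *any* $cN^{1/r}$ factors can be estimated with efficiency close to one. This is best possible apart from the constant $c$. The same designs have projectivity $\log_2N-O(\log\log N)$ and generalized resolution $4-O(N^{-1/2}\log N)$, so they are nearly optimal under all three criteria at once.

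*AMS subject classification.* 62K15, 05B20.

*Key words and phrases.* Generalized resolution, Gray map, Hadamard matrix, hidden projection, nonregular design, projectivity.

**1. Introduction.** A screening experiment studies many factors, of which only a few are expected to be active. These are not known in advance, so the design should be good in every projection onto a small set of factors. A regular design with $N$ runs and more than $\sqrt{2N}$ factors has a defining word of length at most four, and some of its small projections are poor. Nonregular designs can avoid this.

Lin and Draper [13] examined the projections of Plackett–Burman designs, and Box and Tyssedal [3] introduced *projectivity*. Wang and Wu [21] found the *hidden projection property*: a projection may permit the estimation of all two-factor interactions without containing a full factorial. Cheng [7] proved general results of both kinds for projections onto few factors.

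Xu and Wong [22] obtained nonregular designs by applying the Gray map to quaternary codes. Phoa and Xu [17] determined the best quarter-fractions of this kind. They showed that these often beat regular designs in resolution and projectivity, and that different criteria can select different designs. The gain in projectivity does not extend to designs with many factors. If a quaternary-code design has $N=4^a$ runs and more than $2\sqrt N$ factors, then two generator columns agree modulo 2. They give a complete word of length four, so the projectivity is at most three.

For saturated designs, the best guarantees we know come from Paley's Hadamard matrices [16]. See Bulutoglu and Cheng [4] and Chen, Shi and Tang [6], and also Graham and Spencer [11] for the underlying use of Weil's bound. Suppose that all aliasing indexes are at most $\rho$. Adding absolute values shows that $p$ factors contain a full factorial when $2^p\rho<1$, and that $d$ effects are estimable when $d\rho<1$. In a saturated array $\rho>N^{-1/2}$. Such arguments therefore stop at projectivity $\frac12\log_2N$, and at order $N^{1/(2r)}$ factors for models of order $r$. Counting parameters would allow $\log_2N$ and $N^{1/r}$.

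In this paper, we show that the parameter count gives the correct answer. As in [17, 22], we map the symbols of a linear code to strings of signs. We use a larger alphabet, and we scramble the map independently in each coordinate. Every scrambling gives a Hadamard matrix. The randomness is used only to control the projections.

Substitutions of this general type go back to Scarpis [18]; see also [10]. Cameron and Stark [5] used independent choices in the blocks of a construction to obtain strongly regular graphs with a property analogous to projectivity. Our eigenvalue bound uses the potential of Batson, Spielman and Srivastava [2] in the form given by Allen-Zhu, Liao and Orecchia [1]. Srivastava and Vershynin [20] applied this method to independent random vectors. Here the runs are strongly dependent, and the bound must hold for all sets of factors simultaneously.

Section 2 gives the construction and its properties. Section 3 shows that they are optimal or nearly so, and treats other run sizes. The proofs are in Section 4.

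We close this section with definitions. A design $D$ is an $N\times m$ matrix with entries $\pm1$, whose rows are runs and whose columns are factors. For a set $S$ of factors, let $d_S$ be the entrywise product of its columns, with $d_\emptyset=\mathbf 1$. The *aliasing index* of $S$ is $\rho(S)=|\mathbf 1^Td_S|/N$. The design is an *orthogonal array of strength $t$* if $\rho(S)=0$ for $1\le|S|\le t$. An array of strength 2 is *saturated* if $m=N-1$. If $j$ is the smallest size of a nonempty set with $\rho(S)>0$, the *generalized resolution* [9] is $j+1-\max_{|S|=j}\rho(S)$. The *projectivity* is the largest $p$ such that every $p$ factors contain all $2^p$ level combinations.

For a set $T$ of factors, let $X$ have the columns $d_S$ with $S\subseteq T$ and $|S|\le r$. This is the matrix of the *model of order $r$* in $T$. Define

$$\mathrm{eff}_r(T)=\lambda_{\min}(X^TX)/N .$$

This number is positive exactly when the model is estimable, and it equals one exactly when the effects are orthogonal. It is a lower bound for the $D$- and $A$-efficiencies. We write $\|\cdot\|$ for Euclidean and operator norms, and $\|\cdot\|_F$ for the Frobenius norm.

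**2. Properties of designs via scrambled Gray maps.**

2.1. *Construction.* Let $N=2^n$ with $n\ge3$, and put

$$k=2^{\lfloor (n-1)/2\rfloor},\qquad q=N/k,\qquad g=q/k\in\{2,4\}.$$

Then $\sqrt N/2\le k\le\sqrt{N/2}$ and $q>\sqrt N$. Write the additive group of $F=GF(q)$ as $U\oplus V$, with $|U|=g$ and $|V|=k$. Let $\bar s$ be the $V$-component of $s\in F$. Fix a nondegenerate binary inner product on $V$, and an additive character $\chi:F\to\{\pm1\}$ that is nontrivial on $U$.

For each $x\in F$, choose a permutation $\pi_x$ of $V$ and a function $\sigma_x:V\to\{\pm1\}$. The *scrambled Gray map* $\phi_x$ sends $s\in F$ to the vector of $k$ signs

$$\phi_x(s)_z=\chi(s)\,\sigma_x(\bar s)\,(-1)^{z\cdot\pi_x(\bar s)},\qquad z\in V.$$

Let $H$ have rows $(x,z)\in F\times V$, columns $(a,b)\in F\times V$ and entries $\phi_x(ax+b)_z$. Each column is thus the image of a Reed–Solomon codeword $(ax+b)_{x\in F}$. The $k$ rows with a given $x$ form *block $x$*. Multiply every column of $H$ entrywise by the column $o=(0,0)$, and then delete $o$. Call the resulting design $D$.

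THEOREM 1. *For all choices of $\pi_x$ and $\sigma_x$, $H$ is a Hadamard matrix and $D$ is a saturated orthogonal array.*

EXAMPLE 1. Let $N=8$, $F=\{0,1,\omega,\omega+1\}$, $U=\{0,1\}$ and $V=\{0,\omega\}$, with $\chi(\omega)=1$. Without scrambling, the symbols $0,\omega,1,\omega+1$ go to $(1,1),(1,-1),(-1,-1),(-1,1)$. This is the usual Gray map on $0,1,2,3$.

2.2. *Projection properties.* From now on, all $\pi_x$ and $\sigma_x$ are chosen independently and uniformly at random. "With high probability" means with probability tending to one as $n\to\infty$. The following theorem is our main result.

THEOREM 2. *For every $r\ge2$ and $0<\varepsilon<1$, there is $c=c(r,\varepsilon)>0$ such that, with high probability,*

$$\mathrm{eff}_r(T)\ge1-\varepsilon\quad\text{for every set $T$ of at most $cN^{1/r}$ factors of $D$.}$$

For $r=2$, this says that any $c\sqrt N$ of the $N-1$ factors form a design almost as efficient as one of resolution V. The next two theorems concern projectivity and aliasing.

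THEOREM 3. *Fix $0<\varepsilon\le1$. With high probability, whenever $2^p\le\varepsilon^2N/(48n^2)$, every $p$ factors of $D$ contain each level combination more than $(1-\varepsilon)N/2^p$ times. In particular, the projectivity of $D$ is at least $n-2\log_2n-7$.*

THEOREM 4. *With high probability, $\rho(S)\le j(2j+n)/\sqrt N$ for every $j\ge3$ and every set $S$ of $j$ factors. In particular, the generalized resolution of $D$ is at least $4-3(n+6)/\sqrt N$.*

**3. Optimal designs.**

3.1. *Designs with $2^n$ runs.* The following limits are elementary and known. Part (b) is essentially due to Kleitman and Spencer [12]; for refinements of (c), see [19].

THEOREM 5. *In any saturated orthogonal array with $N=2^n\ge4$ runs:*

(a) *If the model of order $r$ in $p$ factors is estimable, then $p\le r+(r!N)^{1/r}$;*

(b) *The projectivity is at most $n-\log_2n+3$;*

(c) *The generalized resolution is at most $4-(N-3)^{-1/2}$.*

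Combining Theorems 2–5, we find that no compromise among the criteria is needed to leading order.

THEOREM 6. *There is one sequence of saturated orthogonal arrays, with $N=2^n$ runs, that satisfies the conclusions of Theorems 2, 3 and 4 for each fixed $r$ and $\varepsilon$ and all sufficiently large $n$. Hence, among saturated orthogonal arrays with $N=2^n$ runs:*

(a) *The maximum $p$ for which the model of order $r$ is estimable in every $p$ factors is $\Theta_r(N^{1/r})$, for each $r\ge2$;*

(b) *The maximum projectivity is $\log_2N-\Theta(\log\log N)$.*

Table 1 compares these results with the guarantees that Weil's bound gives for designs from Paley's first construction.

TABLE 1. *Projection properties of saturated orthogonal arrays, $n=\log_2N$*

| Property | Paley guarantee | Theorem 6 | Upper limit |
|---|---|---|---|
| Factors in second-order models | order $N^{1/4}$ | order $N^{1/2}$ | order $N^{1/2}$ |
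| Factors in models of order $r$ | order $N^{1/(2r)}$ | order $N^{1/r}$ | order $N^{1/r}$ |
| Projectivity | $n/2-O(\log n)$ | $n-2\log_2n-7$ | $n-\log_2n+3$ |
| Generalized resolution | $4-O(N^{-1/2})$ | $4-O(nN^{-1/2})$ | $4-N^{-1/2}$ |

3.2. *Other designs.* The results extend to strength 3, and to all large run sizes at the cost of a constant fraction of the factors.

COROLLARY 1. *For $D$ as in Theorem 6, the foldover of $(\mathbf 1,D)$ has $2N$ runs, $N$ factors, strength 3 and generalized resolution at least $5-4(n+8)/\sqrt N$. It satisfies the same lower bounds on projectivity and on $\mathrm{eff}_r$.*

COROLLARY 2. *Fix $r\ge2$. There is $c_r>0$ such that, for every sufficiently large multiple $N$ of 4, some orthogonal array of strength 2 has $N$ runs, at least $N/10-1$ factors, projectivity at least $\log_2N-2\log_2\log_2N-O(1)$, and $\mathrm{eff}_r(T)\ge1/20$ whenever $|T|\le c_rN^{1/r}$.*

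Our results are asymptotic and the construction is randomized. The proof gives a very small $c$, and we make no claim for the run sizes in existing catalogs. Two gaps remain. The bounds on projectivity differ by about $\log_2n$, as they do for arrays with no orthogonality requirement. Our bound on the aliasing indexes of order three exceeds that of Paley designs by a factor of order $n$.

**4. Proofs.** Throughout, $N$ is sufficiently large. We use the following consequence of Bonami's lemma ([15], Chapter 9) and the Cauchy–Schwarz inequality. If $f$ and $h$ are real polynomials of degree at most $r$ in independent uniform signs, then

$$E(f^2h^2)\le9^r\,E(f^2)\,E(h^2).\tag{1}$$

4.1. *Some lemmas.* Two columns $(a,b)$ and $(a',b')$ of $H$ *collide* in block $x$ if $\overline{ax+b}=\overline{a'x+b'}$. Collisions do not depend on the random choices. Two distinct columns collide in no block if $a=a'$, and in exactly $g=q/k$ blocks otherwise.

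Fix a set $T$ of factors and a block $x$ in which no member of $T$ collides with $o$. Collision partitions $T$ into *classes*. For a class $C$ with common value $\bar s=\overline{ax+b}$, put $e_C=\sigma_x(\bar s)\sigma_x(0)$ and $l_C=\pi_x(\bar s)+\pi_x(0)$. The $e_C$ are independent uniform signs. Independently of them, the *labels* $l_C$ are uniformly random distinct nonzero vectors. Up to a deterministic sign, a factor in $C$ has the level

$$\tau_C(z)=e_C(-1)^{z\cdot l_C}$$

in run $(x,z)$.

Let $\zeta$ be a function of the sign vector $\tau=(\tau_C)$, with values in a Euclidean space. Write $\langle\zeta\rangle=k^{-1}\sum_z\zeta(\tau(z))$ for its block average, and $E_0\zeta$ for its mean when $\tau$ is uniform. Expand $\zeta=\sum_A\zeta_A\prod_{C\in A}\tau_C$ over sets $A$ of classes. Then

$$\langle\zeta\rangle-E_0\zeta=\sum_{A\ne\emptyset}\zeta_Ae_AI_A,\tag{2}$$

where $e_A=\prod_{C\in A}e_C$ and $I_A$ is the indicator of $\sum_{C\in A}l_C=0$.

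LEMMA 1. *If $1\le|A|\le k/2$, then $\Pr(I_A=1)\le2/k$. If $\zeta$ has degree at most $k/2$, then $E\langle\zeta\rangle=E_0\zeta$ and*

$$E\|\langle\zeta\rangle-E_0\zeta\|^2\le2E_0\|\zeta\|^2/k .$$

PROOF. Given all but one of the labels in $A$, the last is uniform on $k-|A|$ values. This proves the first claim. The others follow from (2), the orthonormality of the $e_A$ and Parseval's identity. □

The next lemma is needed only for $r=2$.

LEMMA 2. *Suppose that $|T|\le k$ and $\zeta$ has degree at most 4. Put $\Psi=E_0(\zeta(\tau)\cdot\zeta(\tau'))^2$, where $\tau'$ is an independent copy of $\tau$. There is a number $\mu$, with $0\le\mu\le E_0\|\zeta\|^2/k$, such that*

$$E\big(\|\langle\zeta\rangle-E_0\zeta\|^2-\mu\big)^2=O\big((\mu^2+\Psi)/k\big),$$

*with an absolute implied constant.*

PROOF. Let $\psi_{A,A'}=\zeta_A\cdot\zeta_{A'}$, so that $\Psi=\sum\psi_{A,A'}^2$. The labels are distinct and nonzero, so only sets of size 3 or 4 contribute to (2). Summing over such sets, put $\mu=k^{-1}\sum_A\psi_{A,A}$.

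A bounded number of labels have the law of independent uniform vectors conditioned to be distinct and nonzero. The conditioning event has probability $1-O(1/k)$. So if $j\le3$ sets of bounded size are linearly independent under symmetric difference, their indicators all equal one with probability at most $(1+O(1/k))k^{-j}$. Also, $\Pr(I_A=1)\ge(1-O(1/k))/k$ when $|A|$ is 3 or 4. Indeed, for independent labels, $I_A=1$ is independent of each single event $l_C=0$ or $l_C=l_{C'}$.

By (2), the squared norm equals $\sum_We_WY_W$, where

$$Y_W=\sum_A\psi_{A,A\triangle W}\,I_AI_W .$$

Here $I_\emptyset=1$, and both $A$ and $A\triangle W$ have size 3 or 4. The required expectation is $E(Y_\emptyset-\mu)^2+\sum_{W\ne\emptyset}EY_W^2$. The probability estimates give $EY_\emptyset\ge(1-O(1/k))\mu$ and $EY_\emptyset^2\le2\Psi/k+(1+O(1/k))\mu^2$. This bounds the first term.

For $W\ne\emptyset$, we have $Y_W=0$ unless $3\le|W|\le8$. In that case $|A\setminus W|\le2$, so $Y_W$ has $O(k^2)$ terms. The sets $A,A',W$ are linearly independent unless $A'\in\{A,A\triangle W\}$. Therefore

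$$EY_W^2\le4k^{-2}\sum_A\psi_{A,A\triangle W}^2+2k^{-3}\Big(\sum_A|\psi_{A,A\triangle W}|\Big)^2=O(k^{-1})\sum_A\psi_{A,A\triangle W}^2 .$$

Summing over $W$ completes the proof. □

Now fix $r\ge2$, $0<\eta<1/8$ and $0<c\le\eta/8$. Let $T$ have $p=\lfloor cN^{1/r}\rfloor$ factors, so that $p/k\le2c$ and $p^r\le c^2N$. Below, $K_r$ denotes constants depending only on $r$. Constants in $O(\cdot)$ may also depend on $\eta$ and $c$.

Let $\mathcal F$ consist of the subsets of $T$ of size at most $r$, except that we omit $\emptyset$ when $r=2$. Then $d=|\mathcal F|\le p^r$. For a run, let $v\in\{\pm1\}^{\mathcal F}$ list the products of its levels over the sets in $\mathcal F$. Let $B_x$ be the average of $vv^T$ over block $x$.

Let $\kappa_x$ be the number of pairs in $T$ that collide in block $x$. Let $T_x$ be the set of members of $T$ that collide with no other member. Call $x$ *admissible* if no member of $T$ collides with $o$ and $\kappa_x\le p^2/(\eta k)$. Since $\sum_x\kappa_x\le gp^2/2$, at most $pg+\eta q/2\le\eta q$ blocks are inadmissible. In an admissible block $\kappa_x\le p$. Moreover, $\kappa_x=O(N^{1/6})$ if $r=3$, and $\kappa_x=O(1)$ if $r\ge4$.

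Let $\mathcal H_x\subseteq\mathcal F$ consist of the sets that contain a colliding pair. When $r=2$, we also include the sets that meet a class of size greater than $k^{1/8}$. Let $P$ be the coordinate projection onto $\mathcal H_x$.

LEMMA 3. *In an admissible block, the matrix $\Sigma=E_0vv^T$ has the following properties:*

(a) $\|\Sigma\|_F\le K_rp^{r/2}$;

(b) *If $r\ge3$, then $\|\Sigma\|=O(N^{1/4})$. If $r=2$, then $\|\Sigma\|=O(k)$, $P\Sigma=\Sigma P$ and $\|(I-P)\Sigma\|\le k^{1/4}$;*

(c) *If $f'$ is supported on subsets of $T_x$, then $\Sigma f'=f'+u$, where $u$ vanishes on subsets of $T_x$, $Pu=u$ and $\|u\|^2\le\nu\|f'\|^2$. Here $\nu=0$ if $r=2$, and $\nu=O(N^{1/6})$ if $r\ge3$.*

PROOF. Call $S,S'\in\mathcal F$ equivalent if $S\triangle S'$ is a disjoint union of colliding pairs. The entry $\Sigma_{S,S'}$ is $\pm1$ for equivalent sets and 0 otherwise. Thus $\Sigma$ is block diagonal, with one rank-one sign matrix for each equivalence class.

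(a) Count equivalent pairs with $|S\triangle S'|=2j$. There are at most $\kappa_x^j\le p^j$ choices of the symmetric difference and $4^j$ ways to split it. There are at most $K_rp^{r-j}$ choices of $S\cap S'$. Sum over $0\le j\le r$.

(b) Suppose that $S$ meets $j$ collision classes in an odd number of factors. An equivalent set consists of one factor from each of these classes and at most $(r-j)/2$ colliding pairs. A collision class has size at most $1+\sqrt{2\kappa_x}$. Hence $\|\Sigma\|\le K_r(1+\kappa_x)^{r/2}$, which gives both bounds on $\|\Sigma\|$. If $r=2$, then $\mathcal H_x$ is a union of equivalence classes, and all other equivalence classes have size at most $k^{1/4}$.

(c) A set equivalent to $S\subseteq T_x$ has the form $S\cup S''$, where $S''$ is a disjoint union of colliding pairs and $|S''|\le r-|S|$. It determines $S$ as its intersection with $T_x$. So we may take for $\nu$ a bound on the number of nonempty $S''$. There are none if $r=2$, because $S\ne\emptyset$. There are at most $\kappa_x$ if $r=3$, and $O(1)$ if $r\ge4$. □

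The last lemma measures the information that one block adds in the directions where it is most needed. Put

$$\gamma=\eta^2q^2/p^r,\qquad\theta=\begin{cases}k^{-1/20},&r=2,\\4^{-1/\eta},&r\ge3.\end{cases}$$

LEMMA 4. *Let $c$ be sufficiently small in terms of $r$ and $\eta$. Fix a positive definite $d\times d$ matrix $Q$ with $\gamma\operatorname{tr}Q^2=1$, and put*

$$\xi_x=\gamma\operatorname{tr}\big[Q-(Q^{-1}+B_x)^{-1}\big]\ge0 .$$

*Then $\Pr(\xi_x<1-2\eta)\le\theta$ for all but at most $3\eta q$ blocks $x$.*

PROOF. We have $\|Q\|\le\|Q\|_F=\gamma^{-1/2}\le c/\eta$. Write $\Omega=\gamma Q^2=\sum_i\omega_if_if_i^T$, where the $f_i$ are orthonormal eigenvectors of $Q$. Then $\sum\omega_i=1$.

*Choice of blocks.* Put

$$\alpha_x=\sum_{S\not\subseteq T_x}\Omega_{S,S},\qquad\beta_x=\sum_{S\in\mathcal H_x}\Omega_{S,S}.$$

A given $S$ fails to lie in $T_x$ for at most $rpg$ blocks. So the average of $\alpha_x$ over blocks is at most $rp/k\le2rc$.

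If $r\ge3$, a given $S$ lies in $\mathcal H_x$ for at most $r^2g$ blocks. If $r=2$, it does so for at most $g+2pg/(k^{1/8}-1)\le qk^{-1/8}$ blocks, since each factor has at most $pg$ collisions within $T$ in total. By Markov's inequality, all but $3\eta q$ blocks are admissible and satisfy

$$\alpha_x\le2rc/\eta,\qquad\beta_x=\begin{cases}O(k^{-1/8}),&r=2,\\O(k^{-1}),&r\ge3.\end{cases}$$

Fix such a block and write $B=B_x=\Sigma+\Delta$. By Lemma 3(a),

$$\operatorname{tr}(Q\Sigma)/k\le\|Q\|_F\|\Sigma\|_F/k\le K_rp^r/(\eta N)\le K_rc^2/\eta.\tag{3}$$

*A lower bound for $\xi_x$.* Write $B=LL^T$. The Woodbury identity gives

$$\xi_x=\sum_i\omega_i\,(L^Tf_i)^T(I+L^TQL)^{-1}(L^Tf_i).$$

Obtain $f_i'$ from $f_i$ by setting the coordinates $S\not\subseteq T_x$ to zero, and put $h_i=2f_i-f_i'$. For positive definite $M$ we have $w^TM^{-1}w\ge2w^Tw'-w'^TMw'$. Taking $w'=L^Tf_i'$, we get

$$\xi_x\ge\sum_i\omega_i\big(h_i^TBf_i'-\|Q^{1/2}Bf_i'\|^2\big).$$

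By Lemma 3(c), $Bf_i'=f_i'+u_i+\Delta f_i'$ and $h_i^T\Sigma f_i'=\|f_i'\|^2+2f_i^Tu_i$. Furthermore,

$$\sum_i\omega_i\|f_i'\|^2=1-\alpha_x,\qquad\sum_i\omega_i|f_i^Tu_i|\le\sqrt\nu\sum_i\omega_i\|Pf_i\|\le\sqrt{\nu\beta_x}.$$

We also have $f_i'^TQf_i'\le\gamma^{-1/2}$ and $u_i^TQu_i\le\nu\|QP\|_F=\nu\sqrt{\beta_x/\gamma}$. It follows that

$$\xi_x\ge1-\alpha_x-2\sqrt{\nu\beta_x}-3\gamma^{-1/2}\big(1+\nu\sqrt{\beta_x}\big)-Z_1-3Z_2,$$

where

$$Z_1=\sum_i\omega_i|h_i^T\Delta f_i'|,\qquad Z_2=\sum_i\omega_i\|Q^{1/2}\Delta f_i'\|^2 .$$

Since $\nu^2\beta_x\to0$, the deterministic terms subtracted from 1 total at most $(2r+3)c/\eta+o(1)\le\eta$. It remains to prove that $\Pr(Z_1+3Z_2>\eta)\le\theta$.

For a fixed matrix $M$, apply Lemma 1 and (1) to $\zeta=(f_i'^Tv)Mv$. Since $f_i'^T\Sigma f_i'\le1$, we obtain

$$E\|M\Delta f_i'\|^2\le2\cdot9^r\operatorname{tr}(M\Sigma M^T)/k.\tag{4}$$

*The case $r\ge3$.* By (4) and Lemma 3(b), $EZ_1^2=O(N^{1/4}/k)=o(1)$. By (3) and (4), $EZ_2\le K_rc^2/\eta$. Markov's inequality gives the claim when $c$ is small enough.

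*The case $r=2$.* Each coordinate of $h_i$ is at most twice that of $f_i$ in absolute value. Lemma 3(b) therefore gives

$$\sum_i\omega_ih_i^T\Sigma h_i\le4\big(k^{1/4}+\|\Sigma\|\beta_x\big)=O(k^{7/8}).$$

By (4), $EZ_1^2=O(k^{-1/8})$.

Next, $Z_2\le2Z_3+2Z_4$, where $Z_3$ and $Z_4$ are defined like $Z_2$ with $Q^{1/2}P$ and $Q^{1/2}(I-P)$ in place of $Q^{1/2}$. By (4),

$$EZ_3=O\big(\|QP\|_F\|\Sigma\|_F/k\big)=O(k^{-1/16}).$$

For $Z_4$, apply Lemma 2 to the concatenated vector

$$\zeta=\big(\sqrt{\omega_i}\,(f_i'^Tv)\,Q^{1/2}(I-P)v\big)_{i},$$

for which $Z_4=\|\langle\zeta\rangle-E_0\zeta\|^2$. By (1) and (3), $\mu\le81\operatorname{tr}(Q\Sigma)/k\le\eta/36$ for small $c$.

Put $\Omega'=\sum_i\omega_if_i'f_i'^T$, $Q'=(I-P)Q(I-P)$ and $v'=v(\tau')$. Then

$$\zeta(\tau)\cdot\zeta(\tau')=(v^T\Omega'v')(v^TQ'v').$$

The restriction of $\Sigma$ to subsets of $T_x$ is the identity, so $E_0(v^T\Omega'v')^2=\|\Omega'\|_F^2\le1$. By Lemma 3(b), $E_0(v^TQ'v')^2\le k^{1/2}\|Q\|_F^2$. Both factors have degree at most 4 in $(\tau,\tau')$, so (1) gives $\Psi=O(k^{1/2})$. Hence $E(Z_4-\mu)^2=O(k^{-1/2})$.

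By the Markov and Chebyshev inequalities, each of $Z_1$, $6Z_3$ and $6Z_4$ exceeds $\eta/3$ with probability $O(k^{-1/16})$. The sum of these probabilities is at most $k^{-1/20}$. □

4.2. *Proofs of theorems.*

PROOF OF THEOREM 1. The inner product of $\phi_x(s)$ and $\phi_x(s')$ is $k\chi(s+s')$ if $s+s'\in U$, and zero otherwise. Consider distinct columns $(a,b)$ and $(a',b')$. If $a=a'$, then $b+b'\notin U$, so every block contributes zero. If $a\ne a'$, then $(a+a')x+b+b'$ runs through $F$ as $x$ does. The inner product is then $k\sum_{u\in U}\chi(u)=0$. □

PROOF OF THEOREM 2. Take $\eta=\varepsilon/8$, and take $c\le\eta/120$ small enough for Lemma 4. It suffices to treat sets $T$ of exactly $p=\lfloor cN^{1/r}\rfloor$ factors, since smaller sets give principal submatrices of $X^TX$. If $r=2$, the constant column is orthogonal to all other model columns by Theorem 1, so omitting it is harmless. We must therefore show that $\lambda_{\min}(\sum_xB_x)\ge(1-\varepsilon)q$.

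For a positive semidefinite $d\times d$ matrix $G$, define

$$\Lambda(G)=\max_{\ell<\lambda_{\min}(G)}\big\{\ell-\gamma\operatorname{tr}(G-\ell I)^{-1}\big\}.$$

Then $\Lambda(G)\le\lambda_{\min}(G)$ and $\Lambda(0)=-2\sqrt{\gamma d}\ge-2\eta q$. Differentiation shows that, at the maximizing $\ell$, the matrix $Q=(G-\ell I)^{-1}$ satisfies $\gamma\operatorname{tr}Q^2=1$. Using this same $\ell$ for $G+B_x$ gives

$$\Lambda(G+B_x)\ge\Lambda(G)+\xi_x.\tag{5}$$

Fix $T$, start with $G=0$, and reveal blocks one at a time. While fewer than $(1-3\eta)q$ blocks have been revealed, some unrevealed block satisfies the conclusion of Lemma 4 for the current $Q$. Reveal the first such block and add $B_x$ to $G$. The choice depends only on blocks already revealed, and the new block is independent of these. So the step fails, meaning that $\xi_x<1-2\eta$, with conditional probability at most $\theta$.

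The probability of at least $\eta q$ failures is at most $2^q\theta^{\eta q}$. If there are fewer, then (5) and $\xi_x\ge0$ give

$$\lambda_{\min}\Big(\sum_xB_x\Big)\ge-2\eta q+(1-4\eta)(1-2\eta)q\ge(1-\varepsilon)q .$$

There are at most $N^p$ sets $T$. If $r\ge3$, then $N^p=2^{o(q)}$ and $2^q\theta^{\eta q}=2^{-q}$. If $r=2$, then $N^p\le k^{3cq}$, so

$$N^p2^q\theta^{\eta q}\le2^qk^{-\eta q/40}.$$

In both cases the total probability of failure tends to zero. □

PROOF OF THEOREM 3. It suffices to treat the largest allowed $p$, since smaller projections follow by summing counts. Then $p<n$ and $\mu_0=k/2^p\le1$.

Fix $T$ and a level combination. At most $4\binom{p+1}2$ blocks contain a collision within $T\cup\{o\}$, so at least $(1-\varepsilon/2)q$ blocks contain none. In each of the latter, let $Z_x$ count the runs with the given combination. Lemma 1, applied to the indicator of the combination, gives $EZ_x=\mu_0$ and $EZ_x^2\le\mu_0^2+2\mu_0\le3\mu_0$. Hence, for $t>0$,

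$$Ee^{-tZ_x}\le\exp\big(-t\mu_0+\tfrac32t^2\mu_0\big).$$

The $Z_x$ are independent. Their sum $Z$ has mean $\mu\ge(1-\varepsilon/2)N/2^p\ge24n^2/\varepsilon^2$. Taking $t=\varepsilon/6$ gives

$$\Pr\{Z\le(1-\varepsilon/2)\mu\}\le e^{-\varepsilon^2\mu/24}\le e^{-n^2}.$$

There are at most $(2N)^p\le2^{n^2}$ choices of $T$ and the combination, and $(1-\varepsilon/2)^2>1-\varepsilon$. This proves the first claim. The second follows by taking $\varepsilon=1$. □

PROOF OF THEOREM 4. The bound exceeds one if $j>k/2$, so let $3\le j\le k/2$. At most $2j(j+1)$ blocks contain a collision within $S\cup\{o\}$, and each contributes at most $k$ to $|\mathbf 1^Td_S|$. By (2) and Lemma 1, the other blocks independently contribute $0$ or $\pm k$, the latter with probability at most $2/k$.

Put $t=(j+1)n$. The probability of at least $t$ nonzero contributions from these other blocks is at most

$$\binom qt(2/k)^t\le(8e/t)^t\le N^{-j-1}.$$

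The sum over all $S$ and $j$ is at most $k/N$. Outside this event,

$$\rho(S)\le k(j+1)(2j+n)/N\le j(2j+n)/\sqrt N .\qquad\square$$

PROOF OF THEOREM 5. (a) Estimability requires $\binom pr\le N$.

(b) Suppose that the projectivity is $p\ge2$. Some level combination of the first $p-2$ factors occurs in at most $N/2^{p-2}$ runs. On these runs the other $N-p+1$ columns are distinct. Hence $N/2^{p-2}\ge\log_2(N-p+1)\ge n/2$.

(c) The columns, together with $\mathbf 1$, form an orthogonal basis. The product of two columns is orthogonal to both of them and to $\mathbf 1$. So the squared aliasing indexes of the $N-3$ triples containing these two columns sum to one. □

PROOF OF THEOREM 6. Fix $j$. With high probability, the conclusions of Theorems 2–4 hold simultaneously for all $2\le r\le j$ and all $\varepsilon\in\{1/2,\ldots,1/j\}$, and Theorem 3 also holds for $\varepsilon=1$. The same is true for any finite list of further values of $\varepsilon$. Letting $j$ grow sufficiently slowly with $n$ gives the sequence for all these values.

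For Theorem 2, an arbitrary $\varepsilon$ is covered by any listed smaller value, after decreasing $c$. For Theorem 3, the failure probability in its proof is at most $(2/e)^{n^2}$ for each admissible $p$. Apply that proof to every $p$ with $k\le2^p\le N/(48n^2)$, using $\varepsilon_p=(48n^22^p/N)^{1/2}$. It applies because $\varepsilon_pq/2\ge4\binom{p+1}2$. A union bound over these $p$ gives all fixed $\varepsilon$ at once. Parts (a) and (b) now follow from Theorem 5. □

PROOF OF COROLLARY 1. In the foldover, sets of odd size have aliasing index zero. Each set of size 2 or 4 has the index of a nonempty set of at most the same size in $D$. This gives the strength and the resolution. The projectivity bound follows by considering the two halves.

Write a polynomial of degree at most $r$ as $f_0+sf_1$, where $s$ is the added factor. On the two halves it becomes $f_0+f_1$ and $f_0-f_1$, evaluated on $D$ and $-D$ respectively. Their squared coefficient norms sum to twice that of the original polynomial. Applying Theorem 2 to each half gives the efficiency bound. □

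PROOF OF COROLLARY 2. We use the stacking argument of de Launey and Gordon [8]. Choose a power of two $M$ with $N/10<M\le N/5$, and put $N'=N-M$. Every large odd integer $t$ is a sum of three primes, each equal to $(1+o(1))t/3$ [14]. Write $N'/2-3=p_1+p_2+p_3$ in this way.

Hadamard matrices of order $2(p_i+1)$ exist [16]. These orders sum to $N'$, and each exceeds $M$. Normalize each matrix and keep $M-1$ nonconstant columns. Stack the three arrays beneath the $M$-run design of Theorem 6. The result has strength 2. Adding runs decreases neither the projectivity nor $\lambda_{\min}(X^TX)$, so Theorem 2 with $\varepsilon=1/2$ and Theorem 3 finish the proof. □

## REFERENCES

[1] ALLEN-ZHU, Z., LIAO, Z. and ORECCHIA, L. (2015). Spectral sparsification and regret minimization beyond matrix multiplicative updates. In *Proc. 47th ACM Symposium on Theory of Computing* 237–245.

[2] BATSON, J., SPIELMAN, D. A. and SRIVASTAVA, N. (2012). Twice-Ramanujan sparsifiers. *SIAM J. Comput.* **41** 1704–1721.

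[3] BOX, G. E. P. and TYSSEDAL, J. (1996). Projective properties of certain orthogonal arrays. *Biometrika* **83** 950–955.

[4] BULUTOGLU, D. A. and CHENG, C.-S. (2003). Hidden projection properties of some nonregular fractional factorial designs and their applications. *Ann. Statist.* **31** 1012–1026.

[5] CAMERON, P. J. and STARK, D. (2002). A prolific construction of strongly regular graphs with the $n$-e.c. property. *Electron. J. Combin.* **9** R31.

[6] CHEN, G., SHI, C. and TANG, B. (2023). Nonregular designs from Paley's Hadamard matrices: Generalized resolution, projectivity and hidden projection property. *Electron. J. Stat.* **17** 2120–2138.

[7] CHENG, C.-S. (1995). Some projection properties of orthogonal arrays. *Ann. Statist.* **23** 1223–1233.

[8] DE LAUNEY, W. and GORDON, D. M. (2001). A comment on the Hadamard conjecture. *J. Combin. Theory Ser. A* **95** 180–184.

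[9] DENG, L.-Y. and TANG, B. (1999). Generalized resolution and minimum aberration criteria for Plackett–Burman and other nonregular factorial designs. *Statist. Sinica* **9** 1071–1082.

[10] DJOKOVIĆ, D. Ž. (2016). Generalization of Scarpis's theorem on Hadamard matrices. arXiv:1601.00635.

[11] GRAHAM, R. L. and SPENCER, J. H. (1971). A constructive solution to a tournament problem. *Canad. Math. Bull.* **14** 45–48.

[12] KLEITMAN, D. J. and SPENCER, J. (1973). Families of $k$-independent sets. *Discrete Math.* **6** 255–262.

[13] LIN, D. K. J. and DRAPER, N. R. (1992). Projection properties of Plackett and Burman designs. *Technometrics* **34** 423–428.

[14] MATOMÄKI, K., MAYNARD, J. and SHAO, X. (2017). Vinogradov's theorem with almost equal summands. *Proc. London Math. Soc.* **115** 323–347.

[15] O'DONNELL, R. (2014). *Analysis of Boolean Functions*. Cambridge Univ. Press.

[16] PALEY, R. E. A. C. (1933). On orthogonal matrices. *J. Math. Phys.* **12** 311–320.

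[17] PHOA, F. K. H. and XU, H. (2009). Quarter-fraction factorial designs constructed via quaternary codes. *Ann. Statist.* **37** 2561–2581.

[18] SCARPIS, U. (1898). Sui determinanti di valore massimo. *Rend. R. Ist. Lombardo Sci. Lett.* **31** 1441–1446.

[19] SHI, C. and TANG, B. (2023). On construction of nonregular two-level factorial designs with maximum generalized resolutions. *Statist. Sinica* **33** 593–607.

[20] SRIVASTAVA, N. and VERSHYNIN, R. (2013). Covariance estimation for distributions with $2+\varepsilon$ moments. *Ann. Probab.* **41** 3081–3111.

[21] WANG, J. C. and WU, C. F. J. (1995). A hidden projection property of Plackett–Burman and related designs. *Statist. Sinica* **5** 235–250.

[22] XU, H. and WONG, A. (2007). Two-level nonregular designs from quaternary linear codes. *Statist. Sinica* **17** 1191–1213.
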